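\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mad}{mad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}

\title{Density thresholds for Kempe changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how sparse a graph on $n$ vertices has to be for its $k$-colorings to
be joined by short sequences of Kempe changes, and we locate the threshold
within less than one unit of maximum average degree. If $\mad(G)<k$, then
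$n+kn/(k-\mad(G))$ changes suffice, also for list colorings. This bound is
always $O(kn^2)$, and it is linear when $\mad(G)\le k-\varepsilon$. On the other
hand, for every $k\ge3$ there are $(k-1)$-degenerate graphs of bounded degree
with $\mad(G)\le k+1-2/k+\varepsilon$ in which $2^{\Omega(n)}$ changes are
needed. We also show that the graph polynomial keeps its degree when restricted
to one Kempe class. It follows that in any graph with $m$ edges, every Kempe
class contains at least $k^{n-m/(k-1)}$ colorings.
\end{abstract}

A \emph{Kempe change} modifies a proper coloring by exchanging two colors on one
connected component of the subgraph that these two colors induce. Such a
component is a \emph{Kempe chain}. We write $R^k(G)$ for the graph on the
$k$-colorings of $G$ whose edges are the Kempe changes, and we call its
components \emph{Kempe classes}. Given a list assignment $L$, the graph $R^L(G)$
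is defined in the same way on the $L$-colorings, so that a change is allowed
only if it respects the lists.

The basic connectivity result is due to Las Vergnas and Meyniel~\cite{LM81}: a
$(k-1)$-degenerate graph has a single Kempe class of $k$-colorings. Their
induction may multiply the length of the sequence by a constant at every vertex.
Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ19} conjectured that the
diameter is nevertheless quadratic, by analogy with the conjecture of
Cereceda~\cite{Cer07} on recoloring one vertex at a time. With one more color,
a polynomial bound follows from a theorem of Bousquet and Heinrich~\cite{BH22}.
Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL24} asked for a polynomial bound
without the extra color. They obtained one under additional assumptions on the
maximum degree, on the treewidth, or on the \emph{maximum average degree}
\[
  \mad(G)=\max_{\emptyset\ne H\subseteq G}\frac{2|E(H)|}{|V(H)|}.
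\]

All graphs with $\mad(G)<k$ are $(k-1)$-degenerate, and for $k\ge2$ all
$(k-1)$-degenerate graphs have $\mad(G)<2k-2$. We show that polynomial bounds
hold at the bottom of this range and fail less than one unit above it. The top
of the range is the threshold for a different property, the size of the Kempe
classes.

\subsection*{Short sequences up to average degree $k$}

For $\mad(G)\le k-\varepsilon$, the bound of~\cite{BDL24} is a polynomial whose
degree tends to infinity as $\varepsilon$ tends to $0$. We prove in
Section~\ref{sec:upper} that the diameter is linear, and that it remains
polynomial all the way to $\varepsilon=0$.

\begin{theorem}\label{thm:upper}
Let $G$ be an $n$-vertex graph and let $L$ assign at least $k$ colors to each
vertex. If $\mad(G)<k$, then
\[
  \diam R^L(G)\ \le\ n+\frac{kn}{k-\mad(G)}\ \le\ n+kn^2 .
\]
If $\mad(G)=k$ and $G$ is $(k-1)$-degenerate, then $\diam R^L(G)\le n+kn^3$.
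\end{theorem}

In particular, the conjecture of~\cite{BBFJ19} holds whenever $\mad(G)<k$. For
planar graphs on $n\ge3$ vertices we have $\mad(G)\le6-12/n$, so $n+n^2/2$
changes suffice with lists of size $6$, and $8n$ with lists of size $7$.

Related bounds are known for recoloring one vertex at a time, under the stronger
assumption $\mad(G)\le k-1-\varepsilon$. Bousquet and Perarnau~\cite{BP16} proved
a polynomial bound. Feghali~\cite{Feg21} reduced it to $n(\log n)^{O(k)}$, and
Zheng and Lu~\cite{ZL26} refined the power of the logarithm. Cranston, Wang and
Yu~\cite{CWY26} obtained linear bounds for small values of $\mad$, using more
colors.

\subsection*{Exponential distances below average degree $k+1$}

The assumption of Theorem~\ref{thm:upper} cannot be weakened to $\mad(G)<k+1$,
even when degeneracy guarantees that there is a single Kempe class.

\begin{theorem}\label{thm:lower}
For all $k\ge3$ and $\varepsilon>0$, there exists $c>0$ such that the following
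holds for infinitely many $n$. Some $(k-1)$-degenerate graph $G$ on $n$
vertices, of maximum degree at most $2k-1$, satisfies
\[
  \mad(G)\le k+1-\frac2k+\varepsilon
  \qquad\text{and}\qquad \diam R^k(G)\ge2^{cn}.
\]
\end{theorem}

Thus the conjecture of~\cite{BBFJ19} fails, and the question of~\cite{BDL24} has
a negative answer, for graphs only slightly denser than those of
Theorem~\ref{thm:upper}. Superpolynomial distances were exhibited by Bonsma and
Cereceda~\cite{BC09} for recoloring one vertex at a time, in a setting where
degeneracy does not guarantee connectivity. Together, our two theorems determine
exactly how many colors a polynomial bound requires under an integer bound on
$\mad$.

\begin{corollary}
Let $d\ge4$ be an integer. Over $n$-vertex graphs $G$ with $\mad(G)<d$, the
diameter of $R^k(G)$ is $O(kn)$ if $k\ge d+1$, and $O(kn^2)$ if $k=d$. If
$k=d-1$, it can be finite and exponential in $n$.
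\end{corollary}

\subsection*{Large Kempe classes up to average degree $2k-2$}

Denser graphs may have many Kempe classes. We show in Section~\ref{sec:poly}
that the polynomial method of Alon and Tarsi~\cite{AT92} can be applied to each
class separately (see Proposition~\ref{prop:poly}). This gives the following
bound, which needs no assumption on the graph.

\begin{theorem}\label{thm:size}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $L$ assign exactly
$k\ge2$ colors to each vertex. Every Kempe class of $L$-colorings has at least
$k^{\,n-m/(k-1)}$ elements.
\end{theorem}

All classes are therefore exponentially large when the average degree is at most
$2k-2-\varepsilon$. The value $2k-2$ is optimal: the average degree of
$(k-1)$-trees tends to it, and these graphs have only $k!$ colorings.

Bosek, Grytczuk, Gutowski, Serra and Zaj\k{a}c~\cite{BGGSZ22} proved that a
planar graph with lists of size $5$ has at least $5^{n/4}$ colorings in total.
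By Theorem~\ref{thm:size}, that many can be reached by Kempe changes from any
one of them. Applied to line graphs, the theorem shows that each Kempe class of
$(\Delta+1)$-edge-colorings of a graph $H$ of maximum degree $\Delta\ge1$ has at
least $(\Delta+1)^{|E(H)|/\Delta}$ elements.

Two questions are not settled here. We do not know the exact point of the
interval $[k,k+1-2/k]$ at which polynomial bounds cease to hold for
$(k-1)$-degenerate graphs. Nor do we prove Cereceda's conjecture, or a quadratic
bound for Kempe changes in all $(k-2)$-degenerate graphs.

\section{Preliminaries}\label{sec:def}

Graphs are finite and simple, and colorings are proper. An \emph{$L$-coloring}
gives each vertex $v$ a color from the finite set $L(v)$. Given an ordering
$v_1\prec\dots\prec v_n$, we write $N^+(v)$ and $N^-(v)$ for the sets of later
and earlier neighbors of $v$. A graph is \emph{$d$-degenerate} if each of its
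non-empty subgraphs has a vertex of degree at most $d$. Equivalently, it can be
built by adding vertices one at a time, each with at most $d$ neighbors among
those already present.

It is convenient to group Kempe changes that use the same two colors. Two
colorings $\varphi$ and $\varphi'$ \emph{differ by a swap} on a pair $\{a,b\}$ if
$\{\varphi(v),\varphi'(v)\}=\{a,b\}$ for every $v$ such that
$\varphi(v)\ne\varphi'(v)$. These vertices are \emph{recolored} by the swap, and
there may be none. Every Kempe change is a swap, and the restriction of a swap
to a subgraph is a swap.

\begin{observation}\label{obs:swap}
If two $L$-colorings differ by a swap that recolors $j$ vertices, then they are
at distance at most $j$ in $R^L(G)$.
\end{observation}

\begin{proof}
If a vertex goes from $a$ to $b$, all its neighbors colored $b$ must go to $a$,
and conversely. The recolored set is thus a union of at most $j$ Kempe chains,
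which we change one after the other. Each vertex always has either its initial
or its final color, so the lists are respected.
\end{proof}

The only external result that our proofs use is the following one.

\begin{theorem}[Alon and F\"uredi~\cite{AF93}]\label{thm:AF}
Let $A_1,\dots,A_n$ be finite non-empty subsets of a field, and let $Q$ be a
polynomial of degree at most $m$ that does not vanish on all of
$A_1\times\dots\times A_n$. The number of points of this grid where $Q\ne0$ is
at least the minimum of $\prod_i y_i$ over the integers $1\le y_i\le|A_i|$ with
$\sum_i y_i\ge\sum_i|A_i|-m$.
\end{theorem}

\section{Recoloring graphs of maximum average degree at most $k$}
\label{sec:upper}

The proof of Theorem~\ref{thm:upper} has two steps. We first bound the cost of
adding one vertex to a sequence of swaps. We then choose the order in which the
vertices are added, so that these costs do not compound.

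\subsection{Adding a single vertex}

We always give the new vertex the color that stays available the longest. This
rule is standard when vertices are recolored one at a time
(see~\cite{BP16} and~\cite[Lemma~1]{CWY26}), where it gives the denominator
$s-1$ in the lemma below. With swaps, the vertex may also take the color that a
neighbor is leaving, and the denominator becomes $s$.

\begin{lemma}\label{lem:extend}
Let $\alpha$ and $\beta$ be $L$-colorings of $G$, and let $v$ be a vertex with
$|L(v)|\ge\deg(v)+s$, where $s\ge1$. Consider a sequence of swaps through
$L$-colorings of $G-v$, from $\alpha_{|G-v}$ to $\beta_{|G-v}$, in which the
neighbors of $v$ are recolored $M$ times in total. There is a sequence of swaps
through $L$-colorings of $G$, from $\alpha$ to $\beta$, that recolors $v$ at most
$2+M/s$ times and every other vertex as many times as before.
\end{lemma}

\begin{proof}
Let $\varphi_0,\dots,\varphi_T$ be the given sequence, and let
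$F_t=L(v)\setminus\varphi_t(N(v))$, so that $|F_t|\ge s$. Put $t_0=0$. Given
$t_i$, choose a color $c_i\in F_{t_i}$ that remains in
$F_{t_i},F_{t_i+1},\dots$ for as long as possible. If it remains until time $T$,
we stop and put $q=i$. Otherwise, let $t_{i+1}$ be the first time $t>t_i$ such
that $c_i\notin F_t$.

For $i<q$, the choice of $c_i$ implies that each color of $F_{t_i}$ is received
by a neighbor of $v$ at some time in $(t_i,t_{i+1}]$. This accounts for at least
$s$ recolorings, so $q\le M/s$.

We now color $v$. First recolor $v$ alone from $\alpha(v)$ to $c_0$. For
$1\le i\le q$, let $\{a,b\}$ be the pair of the swap from $\varphi_{t_i-1}$ to
$\varphi_{t_i}$. This swap gives the color $c_{i-1}$ to a neighbor of $v$, so
$c_{i-1}\in\{a,b\}$. There are two cases.
\begin{itemize}
\item If $c_i\in\{a,b\}$, we recolor $v$ from $c_{i-1}$ to $c_i$ within the same
  swap. The result is an $L$-coloring because $c_i\in F_{t_i}$.
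\item Otherwise, the swap does not involve $c_i$, so $c_i\in F_{t_i-1}$. We
  recolor $v$ alone with $c_i$ just before the swap.
\end{itemize}
At the end, we recolor $v$ alone from $c_q$ to $\beta(v)$. In total, $v$ is
recolored at most $q+2$ times.
\end{proof}

\subsection{Choosing the ordering}

Consider an ordering in which $s(v):=k-|N^+(v)|$ is positive for all $v$. Going
from the first vertex to the last, define the \emph{price} $r(v)>0$ by
\begin{equation}\label{eq:price}
  s(v)\,r(v)=1+\sum_{u\in N^-(v)}r(u).
\end{equation}
Informally, one recoloring of a vertex of $N^+(v)$ causes $1/s(v)$ recolorings
of $v$, and $r(v)$ is their cost once all further consequences are counted.

\begin{lemma}\label{lem:order}
Let $G$ be a $(k-1)$-degenerate $n$-vertex graph with $\mad(G)\le k$. There is
an ordering with $s(v)\ge1$ for all $v$, such that
\[
  \bigl(k-\mad(G)\bigr)\sum_v r(v)\le n
  \qquad\text{and}\qquad \sum_v r(v)\le n^3 .
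\]
\end{lemma}

\begin{proof}
We repeatedly remove the cheapest vertex. Suppose that $v_1,\dots,v_{i-1}$ have
been chosen, with prices $r_1,\dots,r_{i-1}$, and let
$G_i=G-\{v_1,\dots,v_{i-1}\}$. For $v\in V(G_i)$, put
\[
  a_i(v)=1+\sum_{j<i,\ v_j\in N(v)}r_j
  \qquad\text{and}\qquad s_i(v)=k-\deg_{G_i}(v).
\]
By degeneracy, some vertex has $s_i(v)\ge1$. Among these vertices, let $v_i$
minimize $a_i(v)/s_i(v)$, and let $r_i$ be the minimum. Then $s(v_i)=s_i(v_i)$
and $r(v_i)=r_i$.

Put $r_0=0$, and call $x_i(v)=a_i(v)-r_{i-1}s_i(v)$ the \emph{excess} of
$v\in V(G_i)$. Removing $v_i$ adds $r_i$ to $a_i(v)$ and $1$ to $s_i(v)$ if $v$
is a neighbor of $v_i$, and changes neither otherwise. In both cases,
\begin{equation}\label{eq:excess}
  x_{i+1}(v)=a_i(v)-r_is_i(v)=x_i(v)-(r_i-r_{i-1})s_i(v).
\end{equation}
The middle expression is non-negative: this follows from the choice of $r_i$ if
$s_i(v)\ge1$, and is clear if $s_i(v)\le0$. Since $x_1(v)=1$, all excesses are
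non-negative. The same expression vanishes for $v=v_i$, which gives
\begin{equation}\label{eq:jump}
  r_i-r_{i-1}=x_i(v_i)/s_i(v_i)\ge0 .
\end{equation}

Let $X_i$ be the total excess in $G_i$, so that $X_1=n$ and $X_{n+1}=0$. Let
\[
  D_i=\sum_{v\in V(G_i)}s_i(v)=k|V(G_i)|-2|E(G_i)|
  \ \ge\ \bigl(k-\mad(G)\bigr)(n-i+1)\ \ge\ 0 .
\]
By~\eqref{eq:excess} and~\eqref{eq:jump}, we have
$X_{i+1}=X_i-(r_i-r_{i-1})D_i$. Summing over $i$ yields
\[
  n\ \ge\ \bigl(k-\mad(G)\bigr)\sum_{i=1}^n(r_i-r_{i-1})(n-i+1)
   \ =\ \bigl(k-\mad(G)\bigr)\sum_{i=1}^n r_i .
\]
Moreover, $X_i$ is non-increasing, so~\eqref{eq:jump} gives
$r_i-r_{i-1}\le X_i\le n$. Hence every price is at most $n^2$, and their sum is
at most $n^3$.
\end{proof}

\subsection{Combining the arguments}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In both cases of the theorem, $G$ is $(k-1)$-degenerate. Take the ordering of
Lemma~\ref{lem:order}, and let $\alpha$ and $\beta$ be $L$-colorings. Starting
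from the empty graph, add $v_n,\dots,v_1$ using Lemma~\ref{lem:extend}. We
obtain a sequence of swaps from $\alpha$ to $\beta$ in which each vertex $v$ is
recolored $\mu(v)$ times, where
\[
  s(v)\mu(v)-\sum_{w\in N^+(v)}\mu(w)\ \le\ 2s(v).
\]
Multiply this inequality by $r(v)$ and sum over $v$. By~\eqref{eq:price}, each
$\mu(v)$ has coefficient $1$ on the left, so
\[
  \sum_v\mu(v)\le2\sum_v s(v)r(v).
\]
Let $B=\sum_v|N^+(v)|\,r(v)$. The sum $\sum_v s(v)r(v)$ is equal to $n+B$
by~\eqref{eq:price}, and to $k\sum_v r(v)-B$ by the definition of $s$. Adding
these two expressions and using Observation~\ref{obs:swap}, we get
\[
  \diam R^L(G)\le n+k\sum_v r(v).
\]
The stated bounds follow from Lemma~\ref{lem:order}. For the quadratic one, note
that $\mad(G)$ is a fraction with denominator at most $n$, so $\mad(G)<k$
implies $k-\mad(G)\ge1/n$.
\end{proof}

\section{Sparse degenerate graphs with exponential diameter}\label{sec:lower}

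Fix $k\ge3$. To prove Theorem~\ref{thm:lower}, we first build a degenerate graph
in which exponentially many swaps are needed, and then lower its density.

\subsection{Doubling the winding number}

We identify three of the $k$ colors with the elements of $\Z_3$. The graph $H_t$
is built by adding vertices in the following order.
\begin{itemize}
\item Start with a clique consisting of one vertex $f_c$ for each color $c$.
  Every vertex added later is joined to the $k-3$ vertices $f_c$ with
  $c\notin\Z_3$, in addition to the neighbors listed below.
\item Add a vertex $p_0$.
\item For $i=0,\dots,t-1$, do the following. For each $c\in\{0,1\}$, add a vertex
  $v_i^c$ adjacent to $p_i$ and $f_c$, then a vertex $u_i^c$ adjacent to $v_i^c$
  and $f_c$. Add $q_i$ adjacent to $u_i^0$ and $u_i^1$. Finally, add $p_{i+1}$
  adjacent to $p_i$ and $q_i$.
\end{itemize}
The graph $H_t$ has $k+1+6t$ vertices, each with at most $k-1$ neighbors at the
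time it is added.

\begin{proposition}\label{prop:double}
There are two $k$-colorings of $H_t$ such that every sequence of swaps between
them has length at least $2^t$.
\end{proposition}

We count how often each vertex turns around $\Z_3$. Such counts are a classical
tool for $3$-colorings, used for instance in the quadratic lower bound
of~\cite{BJLPP14}. Here, the vertices $v_i^c$ and $u_i^c$ force $q_i$ to turn
with $p_i$ but never at the same moment, and $p_{i+1}$ has to follow both.

\begin{proof}
Call a coloring \emph{normal} if each $f_c$ has color $c$. Every coloring
$\varphi$ has a normalization $\pi^{-1}\circ\varphi$, where
$\pi(c)=\varphi(f_c)$.

Suppose that $\varphi$ and $\varphi'$ differ by a swap on $\{a,b\}$, and let
$\tau$ be the transposition of $a$ and $b$. Then $\varphi$ and
$\tau\circ\varphi'$ also differ by a swap on $\{a,b\}$. The two vertices of the
clique colored $a$ and $b$ are either both recolored or both unchanged, so one
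of $\varphi'$ and $\tau\circ\varphi'$ agrees with $\varphi$ on the clique.
Therefore the normalizations of $\varphi$ and $\varphi'$ differ by a swap. It
thus suffices to consider sequences of normal colorings. In these, all vertices
outside the clique have colors in $\Z_3$.

\begin{claim}\label{cl:distinct}
Let $\varphi$ be normal. If $c\in\{0,1\}$ and $\varphi(p_i)\ne c$, then
$\varphi(u_i^c)=\varphi(p_i)$. Moreover, $\varphi(q_i)\ne\varphi(p_i)$, and
$\varphi(p_{i+1})=-\varphi(p_i)-\varphi(q_i)$ in $\Z_3$.
\end{claim}

Indeed, if $\varphi(p_i)\ne c$, then $v_i^c$ has the third color of $\Z_3$,
which leaves only $\varphi(p_i)$ for $u_i^c$. This applies to at least one
$c\in\{0,1\}$, so $q_i$ has a neighbor colored $\varphi(p_i)$. Hence $p_i$,
$q_i$ and $p_{i+1}$ have three distinct colors, whose sum is $0$.

\begin{claim}\label{cl:apart}
No swap between normal colorings recolors both $p_i$ and $q_i$.
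\end{claim}

Suppose that a swap recolors both. Since their colors are distinct, $p_i$ goes
from some color $a$ to some color $b$, and $q_i$ goes from $b$ to $a$. One of
these colors is in $\{0,1\}$. Reversing the swap if necessary, we may assume
that it is $a$. Before the swap, $u_i^a$ has neighbors $f_a$ and $q_i$ colored
$a$ and $b$, so its color is outside $\{a,b\}$ and does not change. After the
swap, its color is $b$ by Claim~\ref{cl:distinct}. This contradiction proves
Claim~\ref{cl:apart}.

\medskip
For any color of $p_0$ in $\Z_3$, there is a normal coloring in which
$\varphi(q_i)=\varphi(p_i)+1$ for all $i$. To see this, suppose that $p_i$ has
color $a$. For $c\in\{0,1\}\setminus\{a\}$, color $v_i^c$ with $-a-c$ and $u_i^c$
with $a$. If $a\in\{0,1\}$, color $v_i^a$ with $a+1$ and $u_i^a$ with $a+2$. We
can then color $q_i$ with $a+1$ and $p_{i+1}$ with $a+2$. Let $\alpha$ and
$\beta$ be the colorings obtained in this way with $\alpha(p_0)=0$ and
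$\beta(p_0)=1$.

Consider a sequence of swaps from $\alpha$ to $\beta$ through normal colorings.
For a given swap and a vertex $z$ outside the clique, let
$\delta(z)\in\{-1,0,1\}$ be congruent modulo $3$ to the new color of $z$ minus
the old one. Let $W(z)\in\Z$ be the sum of $\delta(z)$ over all swaps of the
sequence.

By Claim~\ref{cl:apart}, both $\delta(q_i)+\delta(p_i)$ and
$\delta(q_i)-\delta(p_i)$ lie in $\{-1,0,1\}$. Two elements of this set that are
congruent modulo $3$ are equal. Claim~\ref{cl:distinct} therefore gives
$\delta(p_{i+1})=-\delta(p_i)-\delta(q_i)$, and so
\[
  W(p_{i+1})=-W(p_i)-W(q_i).
\]
Next, let $g_i\in\{1,2\}$ be the residue of $\varphi(q_i)-\varphi(p_i)$. In one
swap, the integer $g_i$ changes by an element of $\{-1,0,1\}$, which must be
$\delta(q_i)-\delta(p_i)$. Since $g_i=1$ in both $\alpha$ and $\beta$, we get
$W(q_i)=W(p_i)$.

It follows that $W(p_t)=(-2)^tW(p_0)$. As $W(p_0)\equiv1\pmod3$, we have
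$|W(p_t)|\ge2^t$, and the sequence contains at least $2^t$ swaps.
\end{proof}

\subsection{Lowering the density}

A \emph{diamond} with \emph{ends} $x$ and $x'$ consists of a clique on $k-1$
\emph{inner} vertices, all adjacent to both $x$ and $x'$. The two ends have the
same color in every $k$-coloring, and any common color of the ends extends to
the inner vertices. This is the gadget of the constructions of Haj\'os and Ore.
A long chain of diamonds has average degree close to
\[
  \kappa=k+1-\frac2k=\frac{(k+2)(k-1)}{k},
\]
which is also the constant in the bound of Kostochka and Yancey~\cite{KY14} for
$(k+1)$-critical graphs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lceil2/\varepsilon\rceil$. For a vertex $w$ of $H_t$, let $d_w$ be the
number of its neighbors that are added after it. Replace $w$ with \emph{copies}
$w^0,\dots,w^{2\ell d_w}$, and join any two consecutive copies by a diamond with
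new inner vertices. If $z$ is the $j$-th neighbor of $w$ added after $w$, add an
edge between $w^{(2j-1)\ell}$ and $z^0$, called a \emph{link}. Let $G$ be the
resulting graph.

The graph $G$ has $n=|V(H_t)|+2\ell k|E(H_t)|=\Theta_{k,\ell}(t)$ vertices, and
maximum degree at most $2k-1$. Build it chain by chain, in the order of
construction of $H_t$, going along each chain from $w^0$ onwards. Every vertex
has at most $k-1$ neighbors when it is added, so $G$ is $(k-1)$-degenerate.

In a $k$-coloring of $G$, all the copies of a vertex have the same color. Each
$k$-coloring of $G$ thus induces a $k$-coloring of $H_t$, and all $k$-colorings
of $H_t$ arise in this way. A Kempe change in $G$ induces a swap in $H_t$. By
Proposition~\ref{prop:double}, we have $\diam R^k(G)\ge2^t$.

It remains to bound $\mad(G)$. We split each edge into two non-negative shares
of sum $1$, one for each of its endpoints. The \emph{load} of a vertex is the
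sum of its shares. If all loads are at most $\lambda$, then
$\mad(G)\le2\lambda$.

Split the edges between inner vertices equally. On an edge between an end and an
inner vertex, give the share $\theta=(k+2)/(4k)$ to the end. Each inner vertex
has load $(k-2)/2+2(1-\theta)=\kappa/2$. Each copy receives
$(k-1)\theta=\kappa/4$ from each of the at most two diamonds that contain it.

Any amount $y\le1/2$ of load can be moved from one end of a diamond to the
other. To do so, decrease each share of the first end in this diamond by
$y/(k-1)$, and increase each share of the second end by the same amount. The
loads of the inner vertices do not change. The shares remain in $[0,1]$, since
$1/4<\theta\le5/12$ and $y/(k-1)\le1/4$.

Give each link entirely to its endpoint $w^{(2j-1)\ell}$. Send one half of this
unit in each direction along the chain, leaving $1/(2\ell)$ on each of the next
$\ell$ copies. Each diamond is used once, to move at most $1/2$. Each copy keeps
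at most $1/(2\ell)$ from each of at most two links. All loads are now at most
$\kappa/2+1/\ell$, so $\mad(G)\le\kappa+\varepsilon$.
\end{proof}

\section{Kempe classes and the graph polynomial}\label{sec:poly}

Let $G$ be a graph with $m$ edges, oriented arbitrarily, and let $L$ be a list
assignment. The \emph{graph polynomial} is $P(x)=\prod_{uv\in E(G)}(x_u-x_v)$. We
represent each color $c$ by an indeterminate $t_c$, and work over the field
$\Q(t)$ of rational functions in these indeterminates. For a map
$\varphi\in\prod_vL(v)$, let $t_\varphi$ be the point
$(t_{\varphi(v)})_{v\in V(G)}$. Then $P(t_\varphi)\ne0$ if and only if $\varphi$
is proper.

\begin{proposition}\label{prop:poly}
For every Kempe class $\K$ of $L$-colorings, there is a polynomial
$Q\in\Q(t)[x]$ of degree at most $m$ such that for all $\varphi\in\prod_vL(v)$,
\[
  Q(t_\varphi)=\begin{cases}
    P(t_\varphi)&\text{if }\varphi\in\K,\\
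    0&\text{otherwise.}
  \end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:size} assuming
Proposition~\ref{prop:poly}]
On the grid $\prod_v\{t_c:c\in L(v)\}$, the polynomial $Q$ is non-zero at
exactly $|\K|\ge1$ points. By Theorem~\ref{thm:AF}, we have
$|\K|\ge\prod_vy_v$ for some integers $1\le y_v\le k$ with
$\sum_v(y_v-1)\ge(k-1)n-m$. The concavity of the logarithm on $[1,k]$ gives
$y_v\ge k^{(y_v-1)/(k-1)}$. Hence $|\K|\ge k^{n-m/(k-1)}$.
\end{proof}

To prove Proposition~\ref{prop:poly}, we interpolate and show that the poles
cancel within $\K$. Cancellation of poles along Kempe moves is the mechanism
behind the evaluation of foams by Robert and Wagner~\cite{RW20}, and Khovanov
and Robert~\cite{KR20} used individual Kempe classes in that setting. We apply
this mechanism to the graph polynomial of an arbitrary graph with lists. A
different algebraic approach to Kempe classes, through binomial ideals, is due
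to Ohsugi and Tsuchiya~\cite{OT24}.

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Define
\[
  \lambda_{v,c}=\prod_{c'\in L(v)\setminus\{c\}}\frac{x_v-t_{c'}}{t_c-t_{c'}},
  \qquad
  T_\varphi=P(t_\varphi)\prod_v\lambda_{v,\varphi(v)},
  \qquad
  Q=\sum_{\varphi\in\K}T_\varphi .
\]
By Lagrange interpolation, $Q$ takes the required values. As a rational function
of $x$ and $t$ together, it is homogeneous of degree $m$. It is therefore enough
to prove that $Q\in\Q[x,t]$, since its degree in $x$ is then at most $m$. The
denominator of $Q$ is a product of factors of the form $t_a-t_b$. Fix two
distinct colors $a$ and $b$. By unique factorization, it suffices to write $Q$
with a denominator that is not divisible by $t_a-t_b$.

For $\varphi\in\prod_vL(v)$, let $U$ be the set of vertices $v$ such that
$\varphi(v)\in\{a,b\}\subseteq L(v)$. The \emph{box} of $\varphi$ is the set of
the $2^{|U|}$ maps that agree with $\varphi$ outside $U$ and take values in
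$\{a,b\}$ on $U$. The boxes partition $\prod_vL(v)$. Two proper colorings in the
same box differ by a swap, so they lie in the same Kempe class by
Observation~\ref{obs:swap}. Moreover, $T_\psi=0$ whenever $\psi$ is not proper.
Consequently, $Q$ is the sum of the quantities $\sum_{\psi\in B}T_\psi$ over the
boxes $B$ that meet $\K$. We may thus consider a single box $B$, given by
$\varphi$ and $U$.

Introduce a variable $y_v$ for each $v\in U$. Call a rational function of
$x,y,t$ \emph{regular} if it can be written with a denominator that is a product
of factors $t_c-t_{c'}$ with $\{c,c'\}\ne\{a,b\}$ and factors $y_v-t_c$ with
$c\notin\{a,b\}$. For $v\in U$ and a regular function $g$, put
\[
  \partial_vg=\frac{g|_{y_v=t_a}-g|_{y_v=t_b}}{t_a-t_b}.
\]
Then $\partial_vg$ is regular. Indeed, both substitutions give regular
functions. When these are put over the product of their denominators, the
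numerator of their difference vanishes for $t_a=t_b$, so it is divisible by
$t_a-t_b$.

For $v\in U$, let
\[
  h_v(y)=(x_v-t_a-t_b+y)\prod_{c\in L(v)\setminus\{a,b\}}\frac{x_v-t_c}{y-t_c}.
\]
We have $\lambda_{v,a}=h_v(t_a)/(t_a-t_b)$ and
$\lambda_{v,b}=-h_v(t_b)/(t_a-t_b)$. Let $z_v=y_v$ for $v\in U$ and
$z_v=t_{\varphi(v)}$ for $v\notin U$, and let
\[
  g=P(z)\prod_{v\in U}h_v(y_v)\prod_{v\notin U}\lambda_{v,\varphi(v)} .
\]
For $v\notin U$, the factor $t_a-t_b$ does not occur in the denominator of
$\lambda_{v,\varphi(v)}$, so $g$ is regular. Expanding the operators
$\partial_v$ gives
\[
  \sum_{\psi\in B}T_\psi=\Bigl(\prod_{v\in U}\partial_v\Bigr)g .
\]
The right-hand side is regular, so it can be written with a denominator that is
not divisible by $t_a-t_b$, as required.
\end{proof}

\end{document}
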